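# A short proof of the rigidity of arc complexes of nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irmak proved that every injective simplicial self-map of the arc complex of a compact nonorientable surface with boundary is induced by a homeomorphism. We give a short proof that treats all such surfaces of negative Euler characteristic at once. Counting balls in the flip graph shows that the map is an automorphism. We then build the homeomorphism on a triangulation whose dual graph is a tree with a loop at each leaf, so that no analysis of triangle configurations is needed.

## 1. Introduction

Let $N$ be a compact, connected, nonorientable surface of genus $g\ge1$ with $r\ge1$ boundary components. The vertices of the *arc complex* $\mathcal A(N)$ are the isotopy classes of essential properly embedded arcs. A set of vertices is a simplex if it has pairwise disjoint representatives. Let $\mathrm{Mod}(N)$ be the group of isotopy classes of all homeomorphisms of $N$. Isotopies may move boundary points.

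**Theorem 1** (Irmak [Ir]). *Every injective simplicial map $\lambda:\mathcal A(N)\to\mathcal A(N)$ is induced by a homeomorphism of $N$.*

**Theorem 2** (Irmak [Ir]). *The action on arcs induces an isomorphism $\mathrm{Mod}(N)/Z(\mathrm{Mod}(N))\cong\mathrm{Aut}(\mathcal A(N))$, where $Z$ denotes the centre.*

### Previous proofs

Irmak and McCarthy [IM] proved the orientable analogue of Theorem 1, building on Ivanov [Iv]. Disarlo [D] treated automorphisms for orientable surfaces with marked boundary points. Aramayona, Koberda and Parlier [AKP] classified injections of flip graphs of orientable surfaces by reduction to these results. Shinkle [Sh] adapted the argument of [IM] to obtain finite rigid sets, again in the orientable case.

The only proof of Theorem 1 that I know of is Irmak's, which follows [IM]. It shows that $\lambda$ preserves the topological type of an *arbitrary* triangulation. For $g+r\ge4$ it takes ten lemmas and eleven figures. These treat intersection number one, three kinds of triangle, and five configurations of two adjacent triangles. The cases $(g,r)=(1,2)$ and $(2,1)$ are proved separately, from explicit descriptions of their arc complexes and mapping class groups.

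### What is new

The statements are Irmak's. The contribution here is a simpler proof, which makes two changes.

1. We first prove that $\lambda$ is surjective, by counting. It follows that $\lambda$ preserves the property that an arc *cannot* be flipped.
2. We then reconstruct only a triangulation with as many unflippable arcs as possible. It is a triangulated polygon with a self-glued triangle attached to each side. Two flips determine how such a triangle is glued to itself. How it is attached to the polygon does not matter, because it has a reflection symmetry.

The resulting proof of Theorem 1 uses no intersection numbers, no lists of configurations and no information about mapping class groups. The only separate case is the Möbius band, whose arc complex is a point. Beyond elementary surface topology, the only input is the connectivity of the flip graph, which [Ir] also uses.

Several ingredients have precedents. Extending agreement from one triangulation by flips goes back to [Iv]. The distinction between squares and pentagons of flips is used in [KP] and [AKP]. Hensel, Horbez and Wade [HHW, §3] prove surjectivity of injections of a free splitting graph by means of an auxiliary connected, locally finite graph. Flips near a crosscap are described in [DP, §3].

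## 2. Standard facts

Put $k=1-\chi(N)=g+r-1$. If $k=1$, then $N$ is the Möbius band, $\mathcal A(N)$ is a point, and Theorem 1 is trivial. In Sections 2 and 3 we assume $k\ge2$.

We shrink each boundary component to a point, called a *puncture*. This changes neither $\mathcal A(N)$ nor $\mathrm{Mod}(N)$. We do not distinguish an arc from its isotopy class.

A *triangulation* is a system of disjoint arcs that cuts $N$ into triangles. We model the triangles as unit equilateral triangles, glued by isometries of their sides. Removing small equal neighbourhoods of the corners recovers the bordered surface.

An arc $x$ of a triangulation is *folded* if it occurs twice as a side of one triangle. We call that triangle a *cap*, and its third side the *base* of the cap. For a suitable orientation of $x$, the two glued sides read $x^{\varepsilon}x$ along the boundary of the triangle, where $\varepsilon=\pm1$. We call $\varepsilon$ the *type* of the cap. The cap is a once-punctured disc if $\varepsilon=-1$, and a Möbius band if $\varepsilon=1$. Every other triangle is called *ordinary*. Its sides are three distinct unfolded arcs.

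We use four standard facts.

**(A)** Every simplex lies in a maximal simplex, and the maximal simplices are the triangulations. Each triangulation has $3k-3$ arcs and $2k-2$ triangles.

**(B)** If a simplex cuts $N$ into polygons, the arcs that can be added to it are the diagonals of these polygons. Distinct diagonals are distinct vertices of $\mathcal A(N)$, and they are adjacent exactly when they do not cross.

**(C)** If $x$ is folded in $T$, then $T$ is the only triangulation containing $T\setminus\{x\}$.

If $e\in T$ is not folded, it is a diagonal of the square formed by its two triangles. By (B), exactly one other triangulation contains $T\setminus\{e\}$. It is obtained by *flipping* $e$, that is, by replacing $e$ with the other diagonal $e^*$. The *flip graph* has the triangulations as vertices, two being adjacent when they share all but one arc.

**(D)** (Hatcher [H].) The flip graph is connected.

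Hatcher's proof does not use orientability; see also [DP, §3]. Facts (A) and (B) follow from an Euler characteristic count and from representing arcs by geodesics in a complete finite-area hyperbolic metric.

For completeness, here is the reason for (C). A geodesic replacing $x$ would lie in the cap and cross $x$, so $x$ would cut it into segments of the triangle. Each of the two end segments joins a corner to the opposite side, which is a copy of $x$. All other segments join the two copies of $x$. Both copies are met equally often, so the end segments meet different copies. They therefore cross, which is impossible.

## 3. Proof of Theorem 1

We write $a'=\lambda(a)$ and $T'=\lambda(T)$.

**Lemma 1.** *The map $\lambda$ is an automorphism.*

*Proof.* By (A) and injectivity, $\lambda$ induces an injective map of the flip graph to itself that takes edges to edges. So it maps the finite ball $B_R(T)$ injectively into $B_R(\lambda T)$, for every triangulation $T$ and every radius $R$.

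There are finitely many ways to glue $2k-2$ triangles, and hence finitely many triangulations up to homeomorphism. So two terms $U$ and $\lambda^mU$, with $m\ge1$, of the sequence $T,\lambda T,\lambda^2T,\dots$ differ by a homeomorphism. For every $R$ we get
$$|B_R(U)|\le|B_R(\lambda U)|\le\dots\le|B_R(\lambda^mU)|=|B_R(U)|.$$
Thus $\lambda$ maps $B_R(U)$ onto $B_R(\lambda U)$. By (D), every triangulation is the image of a triangulation. By (A), every simplex is then the image of a simplex. ∎

In particular, $\lambda$ gives a bijection between the triangulations containing $T\setminus\{e\}$ and those containing $T'\setminus\{e'\}$. By (B) and (C) we obtain:

> $(*)$ An arc $e$ is folded in $T$ if and only if $e'$ is folded in $T'$. If $e$ is not folded, then $(e^*)'=(e')^*$.

**Lemma 2.** *If $T$ has a cap with folded arc $x$ and base $y$, then $T'$ has a cap of the same type with folded arc $x'$ and base $y'$.*

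*Proof.* By $(*)$, $x'$ is folded in $T'$. Again by $(*)$, it suffices to describe the base and the type of a cap in terms of flips and folded arcs.

The square around $y$ has boundary word $x^\varepsilon x\,u\,v$, where $u$ and $v$ are oriented arcs, possibly with the same underlying arc. The diagonal $y$ cuts off the first two letters, so $z=y^*$ cuts off the middle two. Flipping $y$ therefore gives triangles with boundary words
$$x\,u\,z^{-1}\qquad\text{and}\qquad x^\varepsilon z\,v,$$
and $x$ is no longer folded. Every other flip of $T$ leaves the cap intact. So *the base is the unique arc whose flip unfolds $x$.*

After flipping $y$, flip $x$. The square around $x$ is obtained by gluing the two displayed triangles along $x$, which amounts to substituting $x=zu^{-1}$ in the second word. Its boundary word is
$$z\,u^{-1}z\,v\quad\text{if }\varepsilon=1,\qquad\qquad u\,z^{-1}z\,v\quad\text{if }\varepsilon=-1.$$
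Again the old diagonal cuts off the first two letters and the new one cuts off the middle two. The two copies of $z$ end up in different triangles in the first case, and in the same triangle in the second. So *the type is $-1$ exactly when $z$ is folded after these two flips.* ∎

Call a triangulation a *flower* if it has $k$ folded arcs. Flowers exist. By the classification of surfaces, $N$ is obtained from a $2k$-gon with boundary word
$$(x_1x_1)\cdots(x_gx_g)\,(x_{g+1}^{-1}x_{g+1})\cdots(x_k^{-1}x_k),$$
whose corners give the $1+(k-g)=r$ punctures. Triangulate this polygon so that each bracketed pair of sides lies in one triangle.

The dual graph of a flower has a vertex for each triangle and an edge for each arc. Its loops are the $k$ folded arcs. Deleting them leaves a connected graph with $2k-2$ vertices and $2k-3$ edges. So *the unfolded arcs of a flower are dual to a tree*. By $(*)$, the image of a flower under $\lambda$ is a flower.

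**Lemma 3.** *Let $T$ be a flower. Three distinct unfolded arcs $a,b,c\in T$ are the sides of a triangle of $T$ if and only if $a',b',c'$ are the sides of a triangle of $T'$.*

*Proof.* Three edges of a tree that meet pairwise have a common vertex. So in any flower, three distinct unfolded arcs bound a triangle exactly when every two of them lie on a common triangle. By Lemma 1 and $(*)$, it now suffices to prove the following for distinct unfolded arcs $a,b$ of any flower:

> $a$ and $b$ lie on a common triangle if and only if $a^*$ and $b^*$ are not adjacent in $\mathcal A(N)$.

If they lie on no common triangle, deleting both leaves two separate squares, one containing $a^*$ and the other $b^*$. These arcs are adjacent by (B).

Otherwise $a$ and $b$ are dual to a path through three distinct vertices of the tree, so deleting both leaves a pentagon. Number its corners cyclically so that $a=13$ and $b=14$. Then $a^*=24$ and $b^*=35$. These diagonals cross, so they are not adjacent by (B). ∎

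### Constructing the homeomorphism

Fix a flower $T$. Two distinct triangles of a flower share at most one arc, so an ordinary triangle is determined by its sides. Lemmas 2 and 3 therefore give a bijection $\Delta\mapsto\Delta'$ from the triangles of $T$ to those of $T'$, compatible with $\lambda$ on sides. We define $h:N\to N$ one triangle at a time.

*Ordinary triangles.* On an ordinary triangle $\Delta$, let $h$ be the unique isometry $\Delta\to\Delta'$ that takes each side $a$ to $a'$. We check that these maps agree on a common side $e$ of two ordinary triangles.

Let $a,b,c,d$ be the sides of the square around $e$, in cyclic order, so that the two triangles have sides $a,b,e$ and $c,d,e$. The arcs $a,b,c,d$ are distinct, because the two triangles share only $e$. Flipping $e$ disturbs no cap. It gives another flower, in which $b,c,e^*$ bound a triangle.

By Lemma 3 for this new flower, and by $(*)$, the arcs $b',c',(e')^*$ bound a triangle after $e'$ is flipped in $T'$. So $b'$ and $c'$ are consecutive sides of the square around $e'$. Both isometries therefore send the end of $e$ between $b$ and $c$ to the end of $e'$ between $b'$ and $c'$. Hence they agree on $e$.

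*Caps.* For a cap $\Delta$ with base $y$, there are two isometries of triangles $\Delta\to\Delta'$ that take $y$ to $y'$. They differ by the reflection exchanging the two glued sides. This reflection respects the gluing $x^\varepsilon x$ for either sign, and the two caps have the same type. So both isometries respect the self-gluings.

Their restrictions to the base are the two possible isometries $y\to y'$. A cap is attached to the other triangles only along its base. We can therefore extend $h$ over the caps one at a time, each time choosing the isometry that agrees with $h$ on the base. If $h$ is not yet defined there, either choice will do.

The map $h$ is a bijection on triangles and respects all gluings. It is thus a homeomorphism of $N$, and $h(a)=\lambda(a)$ for every $a\in T$.

### Conclusion

Both $h$ and $\lambda$ commute with flips, the latter by $(*)$. So if they agree on each arc of a triangulation, they agree on each arc of every adjacent triangulation. By (D) they agree on the arcs of all triangulations, and by (A) on every vertex of $\mathcal A(N)$. This proves Theorem 1. ∎

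## 4. Proof of Theorem 2

By Theorem 1, the homomorphism $\mathrm{Mod}(N)\to\mathrm{Aut}(\mathcal A(N))$ is onto. We must show that its kernel $K$ equals the centre $Z$. For this purpose only, we quote the following results.

- The group $\mathrm{Mod}(N)$ has order $2$ for $(g,r)=(1,1)$, and is dihedral of order $8$ for $(g,r)=(1,2)$ [K, Theorem 4.1 and Corollary 4.6]. Its centre has order $2$ for $(g,r)=(2,1)$ [St, Corollary A.6]. These results are also quoted in [Ir].
- Let $S$ be a surface of finite type with $\chi(S)<0$. A homeomorphism of $S$ that fixes an interior point $p$ and acts trivially on $\pi_1(S,p)$ is isotopic to the identity relative to $p$ [E, §6].

If $k=1$, then $K=\mathrm{Mod}(N)=Z$. Let $k\ge2$ and fix a flower $T$. By the Alexander method [FM, §2.3], which does not depend on orientability, each element of $K$ has a representative that preserves every arc of $T$ and maps triangles isometrically to triangles.

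**The case $k=2$.** Here $T$ consists of two caps with a common base. A representative as above is either the identity or the map $\rho$ that reflects both caps. The map $\rho$ preserves each arc of $T$, so it lies in $K$ by (D). It reverses both loops of the dual graph, which is a deformation retract of the bordered surface $N$. So it acts as $-1$ on $H_1(N;\mathbb Z)\cong\mathbb Z^2$ and is nontrivial. Thus $K$ is a normal subgroup of order $2$, and is therefore central. Since $|Z|=2$, we get $K=Z$.

**The case $k\ge3$.** A representative as above preserves each ordinary triangle and each of its sides, so it is the identity there. Every cap is attached to an ordinary triangle, so it is the identity on the caps too. Hence $K=1$.

Now let $f\in Z$ and let $p$ be a puncture. Pushing $p$ around a one-sided loop fixes all punctures and reverses the local orientation at $p$ and at no other puncture. The conjugate of this push by $f$ does the same at $f(p)$. Since $f$ is central, $f(p)=p$.

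Let $S$ be the punctured surface with $p$ filled in. The group $\pi_1(S,p)$ is free of rank $k-1\ge2$, so its centre is trivial. Pushing $p$ around loops induces all its inner automorphisms, and $f_*$ commutes with them. Hence $f_*(\gamma)$ and $\gamma$ induce the same inner automorphism for every $\gamma$, and so $f_*(\gamma)=\gamma$. By the second quoted result, $f=1$. Thus $Z=1=K$. ∎
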